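\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Boundary Harnack with right hand side]{A short proof of the boundary Harnack inequality with right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary Harnack inequality of Ros-Oton and Torres-Latorre for equations with a right hand side in $L^q$, $q>n$, in flat Lipschitz domains, including the H\"older estimate for the quotient. Comparison with one quadratic polynomial shows that the inequality $w\geq x_n-\eps$ reproduces itself at every smaller scale. This gives positivity and nondegeneracy at once, for operators in both divergence and non-divergence form.

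We also show that the linearity of the class of solutions, which the original proof uses tacitly, is a necessary hypothesis for $L^n$-viscosity solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

\subsection{Background}
Two positive harmonic functions that vanish on the same piece of a Lipschitz boundary have a bounded and H\"older continuous quotient there. This is the boundary Harnack inequality; see \cite{Kem72,JK82} for the Laplacian, \cite{CFMS81} for operators in divergence form, and \cite{FGMS88} for operators in non-divergence form. De Silva and Savin \cite{DS20} gave a short proof that covers both classes of operators.

Equations with a right hand side arise when one differentiates the solution of an obstacle problem. Allen and Shahgholian \cite{AS19} proved a boundary Harnack inequality for such equations in divergence form. Ros-Oton and Torres-Latorre \cite{RT21} then treated right hand sides in $L^q$, $q>n$, for both classes of operators, in domains with small Lipschitz constant. Their proof constructs a homogeneous subsolution in a cone, transfers the resulting growth estimate to divergence form equations by approximation, and feeds it into the iteration of \cite{DS20}.

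Two other approaches are available. Allen, Kriventsov and Shahgholian \cite{AKS23} deduce the inequality for bounded right hand sides from the homogeneous boundary Harnack inequality and a growth estimate. Torres-Latorre \cite{Tor24} treats non-divergence equations, also parabolic ones, with barriers made from a regularized distance, a blow-up argument and a Liouville theorem. That method also gives information on the H\"older exponent, which we do not pursue.

Here we prove the main theorem of \cite{RT21} directly from the maximum principle, the interior Harnack inequality and the local bound for subsolutions. We do not use the homogeneous boundary Harnack inequality or compactness, and we solve no auxiliary Dirichlet problem.

\subsection{Setting}
Let $n\geq2$, and let $A(x)$ be a measurable symmetric matrix with $\lambda I\leq A(x)\leq\Lambda I$, where $0<\lambda\leq\Lambda$. We consider
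\begin{equation}\label{eq:nondiv}
\L w=\Tr(A(x)D^2w),
\end{equation}
with solutions in the $L^n$-viscosity sense, and
\begin{equation}\label{eq:div}
\L w=\Div(A(x)\nabla w),\qquad |A(x)-A(y)|\leq\sigma(|x-y|),
\end{equation}
with solutions in the weak sense. Here $\sigma$ is a modulus of continuity.

\begin{defn}\label{defn:domain}
A Lipschitz domain with constant $L$ is a set
$$\Omega=\{(x',x_n)\in\R^{n-1}\times\R:\ x_n>\phi(x')\},$$
where $\phi$ is $L$-Lipschitz and $\phi(0)\leq0$. We write
$$d(x)=\min\{x_n-\phi(x'),1\}.$$
A \emph{solution in $B_r$ with right hand side $f$} is a function $w$ such that $\L w=f$ in $\Omega\cap B_r$ and $w=0$ on $\p\Omega\cap B_r$.
\end{defn}

The domains of \cite{RT21} are those with $\phi(0)=0$, since a Lipschitz function on a ball extends to $\R^{n-1}$ with the same constant. Allowing $\phi(0)<0$ lets us rescale around interior points as well.

As in \cite{RT21}, we form linear combinations of the two solutions $u,v$ that are being compared. If their right hand sides are $f,g$, we thus understand that
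\begin{equation}\label{eq:linear}
\L(au+bv)=af+bg\qquad\text{for all }a,b\in\R.
\end{equation}
This is automatic for weak solutions, and for \eqref{eq:nondiv} whenever one of $u,v$ is a strong ($W^{2,n}_{\mathrm{loc}}$) solution. See Remark~\ref{obs:linear} for general viscosity solutions.

\subsection{Main result}
We prove the following theorem, which is \cite[Theorem 1.2]{RT21}.

\begin{thm}\label{thm:main}
Let $q>n$ and let $\L$ be as in \eqref{eq:nondiv} or \eqref{eq:div}. There are $c_0,L_0,\alpha>0$ with the following property.

Let $\Omega$ be a Lipschitz domain with constant $L<L_0$. Let $u$ and $v>0$ be solutions in $B_1$, with right hand sides $f$ and $g$, satisfying \eqref{eq:linear} and
$$\|f\|_{L^q(\Omega\cap B_1)}\leq c_0,\qquad \|g\|_{L^q(\Omega\cap B_1)}\leq c_0,\qquad v(e_n/2)\geq1.$$
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $u\geq0$ and $u(e_n/2)\leq1$;
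\item[(ii)] $\|u\|_{L^p(\Omega\cap B_1)}\leq1$ for some $p>0$.
\end{itemize}
Then
$$|u|\leq Cv\quad\text{in }\Omega\cap B_{1/2},\qquad\text{and}\qquad\left\|\frac uv\right\|_{\mathcal C^{0,\alpha}(\overline\Omega\cap B_{1/2})}\leq C.$$
The constants depend only on $n,q,\lambda,\Lambda$, and on $\sigma$ in the case \eqref{eq:div}. Under (ii), $C$ also depends on $p$.
\end{thm}

\begin{obs}\label{obs:linear}
Condition \eqref{eq:linear} is not displayed in the statement of \cite{RT21}, but the proof there uses it for both conclusions. It can fail for two arbitrary $L^n$-viscosity solutions, because of Nadirashvili's nonuniqueness example \cite{Nad97}. We show in Section~\ref{sect:sharp} that Theorem~\ref{thm:main} is false without it when $n\geq3$. So the statement of \cite{RT21} has to be read with this convention.
\end{obs}

\subsection{Ideas of the proof}
The main step is Lemma~\ref{lem:key}. It says that if a solution, possibly changing sign, satisfies $w\geq x_n-\eps$ in $\Omega\cap B_1$, then so does $2^{1+\gamma}w(x/2)$, for a fixed $\gamma>0$. The proof is a single comparison with a quadratic polynomial. This lemma replaces the cone barrier, the approximation argument and the positivity iteration of \cite{RT21}. For the H\"older estimate we run one oscillation decay around an arbitrary point of $\Omega$, so that boundary and interior estimates need not be matched.

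Several ideas come from earlier work. The strategy of iterating an almost positivity property is due to De Silva and Savin \cite{DS20}, and so is the argument for the upper bound in Section~\ref{subsect:upper}. Quadratic barriers are used to prove positivity in obstacle problems \cite{Caf98,ACS08}, and bounds of the form $w\geq x_n-\eps$ are familiar from improvement of flatness \cite{DeS11}. The closest precedent of Lemma~\ref{lem:key} that we know is the growth estimate in \cite[Section 3]{AKS23}. There, a bound $w\geq c(x_n-\eta)$ is obtained from radial barriers and iterated, for solutions already known to be nonnegative. The oscillation decay is the classical one of \cite{JK82}, adapted to a right hand side as in \cite{RT21}.

\subsection{Plan of the paper}
Section~\ref{sect:prelim} states the three classical estimates that we use. Section~\ref{sect:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sect:sharp}, which is independent of that proof, shows that \eqref{eq:linear} cannot be removed.

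\section{Preliminaries}\label{sect:prelim}

\subsection{Solutions and scaling}
We refer to \cite{CCKS96} for $L^n$-viscosity solutions, which are continuous and take their boundary values pointwise. A weak solution in $B_r$ belongs to $H^1(\Omega\cap B_s)$ for all $s<r$ and has zero trace on $\p\Omega$. It is also continuous up to $\p\Omega\cap B_r$, by \cite[Theorems 8.22 and 8.27]{GT98}. Norms of right hand sides are taken on the set where the equation holds. We fix
$$\gamma=\frac12\Big(1-\frac nq\Big)\in\Big(0,\frac12\Big].$$

Let $w$ be a solution with right hand side $f$, let $z\in\overline\Omega$, and let $r\leq1$. Then $w(z+rx)$ is a solution for the domain $(\Omega-z)/r$ and the coefficients $A(z+rx)$. These satisfy our assumptions with the same $L,\lambda,\Lambda,\sigma$. The new right hand side obeys
\begin{equation}\label{eq:scaling}
\|r^2f(z+r\,\cdot)\|_{L^q(B_1)}=r^{1+2\gamma}\|f\|_{L^q(B_r(z))}.
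\end{equation}

\subsection{Classical estimates}
In the next three statements, $C$ depends only on $n,\lambda,\Lambda$. The first is \cite[Proposition 3.3]{CCKS96} for \eqref{eq:nondiv} and \cite[Theorem 8.16]{GT98} for \eqref{eq:div}.

\begin{thm}[Maximum principle]\label{thm:max}
Let $D\subset B_1$ be open, and let $w\in\mathcal C(\overline D)$ with $w\geq0$ on $\p D$. In the case \eqref{eq:nondiv}, if $\L w\leq f$ in $D$, then $w\geq-C\|f\|_{L^n}$. In the case \eqref{eq:div}, if $w\in H^1(D)$ and $\L w\leq f+\Div F$ in $D$, then $w\geq-C(\|f\|_{L^n}+\|F\|_{L^\infty})$.
\end{thm}

For the other two, see \cite{KS09,KS12} in the case \eqref{eq:nondiv}, and \cite[Theorems 8.17 and 8.18]{GT98} and \cite[Theorem 4.1]{HL11} in the case \eqref{eq:div}.

\begin{thm}[Interior Harnack inequality]\label{thm:harnack}
If $w\geq0$ and $\L w=f$ in $B_r(y)$, with $r\leq1$, then
$$\sup_{B_{r/2}(y)}w\leq C\Big(\inf_{B_{r/2}(y)}w+\|f\|_{L^n}\Big).$$
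\end{thm}

\begin{thm}[Local bound for subsolutions]\label{thm:local}
If $w\geq0$ and $\L w\geq f$ in $B_{7/8}$, then for every $p>0$ there is $C_p=C_p(n,\lambda,\Lambda,p)$ such that
$$\sup_{B_{3/4}}w\leq C_p\big(\|w\|_{L^p(B_{7/8})}+\|f\|_{L^n}\big).$$
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsection{Nondegeneracy}
Note that $w$ may change sign in the following lemma.

\begin{lem}\label{lem:key}
There are $\eps\in(0,1/4)$ and $\delta\in(0,\eps/4)$, depending only on $n,q,\lambda,\Lambda$, with the following property. Suppose that $0\in\p\Omega$, that $L\leq\delta$ and, in the case \eqref{eq:div}, that $|A-A(0)|\leq\delta$ in $B_1$. Let $w$ be a solution in $B_2$ with right hand side $f$, such that $\|f\|_{L^q(\Omega\cap B_1)}\leq\delta$ and
$$w\geq x_n-\eps\quad\text{in }\Omega\cap B_1.$$
Then $w(te_n)\geq\frac14t^{1+\gamma}$ for all $t\in(0,1)$.
\end{lem}

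\begin{proof}
Let $\theta=2^{-\gamma}$, $N=n\Lambda/\lambda$ and $\eps=(1-\theta)/N$. Then $\theta>1/2$, $N\eps<1/2$ and $\eps<1/4$. Define
$$P(x)=x_n-\eps|x|^2-N\eps\,x_n(1-x_n)=\theta x_n-\eps|x|^2+N\eps\,x_n^2.$$
We have
$$\Tr(AD^2P)=2\eps(NA_{nn}-\Tr A)\geq2\eps(N\lambda-n\Lambda)=0.$$
Thus $\L P\geq0$ in the case \eqref{eq:nondiv}. In the case \eqref{eq:div}, the same computation with $A(0)$ gives $\L P\geq\Div F$, where $F=(A-A(0))\nabla P$ satisfies $|F|\leq3\delta$ in $B_1$.

Let $D=\Omega\cap B_1$. In $\overline D$ we have $-\delta\leq x_n\leq1$, and hence
$$P\leq x_n-\eps|x|^2+\delta.$$
On $\p D\cap\p B_1$, this gives $P\leq w+\delta$. On $\p D\cap\p\Omega$, where $x_n\leq\delta$ and $w=0$, it gives $P\leq w+2\delta$. By Theorem~\ref{thm:max} applied to $w-P+2\delta$, we get $w\geq P-C\delta$ in $D$, with $C=C(n,q,\lambda,\Lambda)$. Since $\theta>1/2$, we can fix $\delta$ so small that
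$$w\geq\theta x_n-\frac\eps4-C\delta\geq\theta\Big(x_n-\frac\eps2\Big)\quad\text{in }\Omega\cap B_{1/2}.$$

This says that $2^{1+\gamma}w(x/2)\geq x_n-\eps$ in $(2\Omega)\cap B_1$. By \eqref{eq:scaling}, the right hand side of this new solution has $L^q$ norm at most $2^{-\gamma}\delta$. It therefore satisfies all the hypotheses of the lemma, and by induction
$$2^{k(1+\gamma)}w(2^{-k}x)\geq x_n-\eps\quad\text{in }(2^k\Omega)\cap B_1,\qquad k\geq0.$$
To conclude, take $x=2^kte_n$, with $k$ chosen so that $2^kt\in[1/2,1)$.
\end{proof}

From now on $\eps$ and $\delta$ are these constants, and we set $L_0=\delta$. In particular, $L<1/8$.

\subsection{Upper bound}\label{subsect:upper}
Here we follow \cite{DS20}. The first step is the usual Harnack chain.

\begin{lem}\label{lem:chain}
Let $w\geq0$ be a solution in $B_1$ with right hand side $f$, and let $W=w+\|f\|_{L^n}$. There are $C,K\geq1$, depending only on $n,\lambda,\Lambda$, such that
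$$C^{-1}d^K\,W(e_n/2)\leq W\leq Cd^{-K}\,W(e_n/2)\quad\text{in }\Omega\cap B_{7/8}.$$
\end{lem}

\begin{proof}
Fix $x\in\Omega\cap B_{7/8}$, write $d=d(x)$, and let $x_t=(1-t)x+te_n/2$ for $t\in[0,1]$. The Lipschitz bound gives
$$\phi((1-t)x')\leq(1-t)\phi(x')+t\phi(0)+2Lt,$$
so that $d(x_t)\geq(1-t)d+t/4\geq(d+t)/8$. Hence the ball of radius $(d+t)/16$ around $x_t$ lies in $\Omega\cap B_1$. By Theorem~\ref{thm:harnack}, $W(x_t)$ changes by at most a fixed factor when $t$ increases by at most $(d+t)/64$. We can go from $t=0$ to $t=1$ in at most $C(1+|\log d|)$ such steps.
\end{proof}

\begin{cor}\label{cor:upper}
Let $u$ be a solution in $B_1$ with right hand side $f$, where $\|f\|_{L^q}\leq1$, and assume (i) or (ii). Then $|u|\leq M$ in $\Omega\cap B_{3/4}$, for some $M\geq1$ depending only on $n,q,\lambda,\Lambda$, and on $p$ under (ii).
\end{cor}

\begin{proof}
Under (i), Lemma~\ref{lem:chain} gives $u^{1/(2K)}\leq Cd^{-1/2}$ in $\Omega\cap B_{7/8}$. Integrating along vertical lines, we get $\|u\|_{L^p(\Omega\cap B_{7/8})}\leq C$ for $p=1/(2K)$. Under (ii), such a bound is assumed. The functions $u^+$ and $u^-$, extended by zero outside $\Omega$, satisfy $\L u^\pm\geq-|f|\chi_\Omega$ in $B_1$, and we apply Theorem~\ref{thm:local} to them.
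\end{proof}

\subsection{Lower bound}
One application of Lemma~\ref{lem:key} now gives both the comparison of $u$ with $v$ and the growth of $v$.

\begin{prop}\label{prop:comparison}
There is $c_0>0$, independent of $p$, such that under the hypotheses of Theorem~\ref{thm:main}, with $v>0$ relaxed to $v\geq0$,
$$|u|+d^{1+\gamma}\leq Cv\quad\text{in }\Omega\cap B_{2/3}.$$
\end{prop}

\begin{proof}
Fix $r\in(0,1/36]$, small enough that $\sigma(r)\leq\delta$ in the case \eqref{eq:div}. By Lemma~\ref{lem:chain}, there is $m>0$ such that, if $c_0$ is small, $v\geq m$ in $B_{3/4}\cap\{d\geq\eps r/4\}$. With $M$ from Corollary~\ref{cor:upper} and either choice of sign, let
$$w=\frac vm\pm\frac{\eps}{2M}\,u.$$
Its right hand side has $L^q$ norm at most $(1+1/m)c_0$, which is at most $\delta$ for small $c_0$. Moreover,
\begin{equation}\label{eq:w}
w\geq-\frac\eps2\ \text{ in }\Omega\cap B_{3/4},\qquad w\geq1-\frac\eps2\ \text{ in }B_{3/4}\cap\Big\{d\geq\frac{\eps r}4\Big\}.
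\end{equation}
It is enough to prove that $w(x)\geq\frac14d(x)^{1+\gamma}$ for every $x\in\Omega\cap B_{2/3}$, since the two signs together give $v/m\geq\frac{\eps}{2M}|u|+\frac14d^{1+\gamma}$.

If $d(x)\geq r$, this follows from \eqref{eq:w}. Otherwise, let $z=x-d(x)e_n\in\p\Omega$, and note that $B_{2r}(z)\subset B_{3/4}$. We claim that
$$w(z+ry)\geq y_n-\eps\qquad\text{if }y\in B_1\text{ and }z+ry\in\Omega.$$
When $y_n\leq\eps/2$, use the first inequality in \eqref{eq:w}. When $y_n>\eps/2$, we have $d(z+ry)\geq r(y_n-L)\geq\eps r/4$, and we use the second. Thus Lemma~\ref{lem:key} applies to $w(z+r\,\cdot)$, and with $t=d(x)/r$ it gives $w(x)\geq\frac14t^{1+\gamma}\geq\frac14d(x)^{1+\gamma}$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c_0$ from Proposition~\ref{prop:comparison}, which already gives $|u|\leq Cv$ in $\Omega\cap B_{2/3}$. Fix $z\in\Omega\cap B_{1/2}$. For $r\leq1/8$, let $\omega(r)$ be the oscillation of $u/v$ in $\Omega\cap B_r(z)$. We will show that
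\begin{equation}\label{eq:osc}
\omega(r/2)\leq\max\{(1-\eta)\,\omega(r),\ C_1r^\gamma\}
\end{equation}
for some $\eta\in(0,1)$ and some large $C_1$. We may assume that $\omega(r)>C_1r^\gamma$.

Let $a$ and $b$ be the infimum and the supremum of $u/v$ in $\Omega\cap B_r(z)$, so that $|a|,|b|\leq C$. Let $y=z+re_n/2$. Since $d(y)\geq r/2$, Proposition~\ref{prop:comparison} gives $v(y)\geq C^{-1}r^{1+\gamma}$. The solutions $u-av$ and $bv-u$ are nonnegative in $\Omega\cap B_r(z)$, and their sum is $\omega(r)v$. So one of them, which we call $w$, satisfies $w(y)\geq\omega(r)v(y)/2$. Define
$$U(x)=\frac{v(z+rx)}{v(y)},\qquad V(x)=\frac{2w(z+rx)}{\omega(r)\,v(y)}.$$
These are nonnegative solutions in $B_1$ for the rescaled domain and operator. They inherit \eqref{eq:linear}, and $U(e_n/2)=1\leq V(e_n/2)$. By \eqref{eq:scaling}, their right hand sides have $L^q$ norms at most
$$Cc_0r^\gamma\qquad\text{and}\qquad\frac{Cc_0r^\gamma}{\omega(r)},$$
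respectively. Since $C_1r^\gamma<\omega(r)\leq C$, both are at most $c_0$ if $C_1$ is large.

Case (i) of Proposition~\ref{prop:comparison} now applies to $U$ and $V$. It gives $w\geq\eta\,\omega(r)v$ in $\Omega\cap B_{r/2}(z)$, with $\eta\in(0,1)$ independent of $p$. In that set, therefore, either $u/v\geq a+\eta\,\omega(r)$ or $u/v\leq b-\eta\,\omega(r)$ throughout. This proves \eqref{eq:osc}.

Define $\alpha>0$ by $2^{-\alpha}=\max\{1-\eta,2^{-\gamma}\}$. Iterating \eqref{eq:osc} from $r=1/8$, we get $\omega(r)\leq Cr^\alpha$ for all $r\leq1/8$. As $z$ was arbitrary and $u/v$ is bounded, $u/v$ satisfies the H\"older estimate in $\Omega\cap B_{1/2}$, and it extends to $\overline\Omega\cap B_{1/2}$ by continuity.
\end{proof}

\section{Sharpness of the linearity assumption}\label{sect:sharp}

It is shown in \cite[Section 6]{RT21} that the smallness of $L$, the condition $q>n$ and the continuity of $A$ in \eqref{eq:div} cannot be dropped. We prove that the same is true of \eqref{eq:linear}.

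\begin{prop}\label{prop:counter}
Let $n\geq3$. There are $\lambda,\Lambda$ with the following property. For every $L_0>0$ there exist a Lipschitz domain $\Omega$ with $0\in\p\Omega$ and $L<L_0$, an operator \eqref{eq:nondiv}, and two different positive $L^n$-viscosity solutions of $\L u=\L v=0$ in $\Omega$, which vanish on $\p\Omega$ and differ from $x_n$ by bounded functions.
\end{prop}

For such a pair, $u/v$ tends to $1$ along the $x_n$-axis and is not constant. The functions $u(Rx)/u(Re_n/2)$ and $v(Rx)/v(Re_n/2)$ satisfy all the hypotheses of Theorem~\ref{thm:main} except \eqref{eq:linear}, with $f=g=0$. However, for every $\alpha>0$, the $\mathcal C^{0,\alpha}$ seminorm of their quotient in $\Omega/R\cap B_{1/2}$ is at least $cR^\alpha$ for large $R$.

\begin{proof}
\emph{Step 1.} We use the following theorem of Nadirashvili \cite{Nad97}; see also \cite{Saf99}. There are a ball $B$, a function $\psi\in\mathcal C(\p B)$ and smooth matrices $\lambda I\leq A_k\leq\Lambda I$, converging a.e.\ to some $A$, such that the solutions of
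$$\L_kw_k:=\Tr(A_kD^2w_k)=0\ \text{ in }B,\qquad w_k=\psi\ \text{ on }\p B$$
converge uniformly to $w$ along even $k$, and to $w'\neq w$ along odd $k$. We may suppose that $\lambda\leq1\leq\Lambda$ and $\overline B\subset\{x_n>1\}$.

Solutions with boundary values $\psi$ have a modulus of continuity in $\overline B$ that depends on the coefficients only through $\lambda,\Lambda$; see \cite[Proposition 4.14]{CC95}. By the maximum principle, interpolating between $A_k$ and $I$ in a thin fixed layer along $\p B$ changes $w_k$ as little as we wish, uniformly in $k$. Passing to subsequences, we may thus assume that $A_k=I$ in $\R^n\setminus E$, for a closed ball $E\subset B$. Since $w=w'$ on $\p B$, there is a ball $B'$ with $E\subset B'\Subset B$ and
$$\mu:=\max_{\overline{B'}}|w-w'|-\max_{\p B'}|w-w'|>0.$$

\emph{Step 2.} Write $w_k=h_k+Z_k$, where $Z_k$ is the Newtonian potential of $\Delta w_k\in\mathcal C_c^\infty(B)$ and $h_k$ is harmonic in $B$. Along even $k$, the distributions $\Delta w_k$ converge and are supported in $E$, so $Z_k$ converges uniformly outside any neighbourhood of $E$. It follows that $h_k\to h$ locally smoothly in $B$ and $Z_k\to Z$ uniformly in $\R^n$, with $w=h+Z$.

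Let $\tau>0$. By Runge's theorem for harmonic functions, there is a finite linear combination $H$ of fundamental solutions with poles in $\{x_n<-3\}$ such that $\|H-h\|_{\mathcal C^2(B')}<\tau$. The function $H+Z$ is bounded in $\{x_n>-2\}$ and harmonic in $\{-2<x_n<1\}$. Hence, for small $t>0$,
$$\Omega=\{x:\ x_n>-1,\ x_n+t(H+Z)(x)>0\}$$
is the epigraph of a bounded function with Lipschitz constant $O(t)$.

Since $\Omega$ lies in a half-space and $\L_k=\Delta$ outside $E$, the maximum principle holds for bounded functions in $\Omega$. Let $v_k\geq0$ solve $\L_kv_k=0$ in $\Omega$ and $v_k=0$ on $\p\Omega$, with $|v_k-x_n|\leq1$; it is obtained by exhaustion. Along subsequences of the even and of the odd indices, $v_k$ converges locally uniformly in $\overline\Omega$ to functions $u$ and $v$, respectively. Both are $L^n$-viscosity solutions for the coefficients $A$, by \cite[Theorem 3.8]{CCKS96}, and both are positive by the Harnack inequality.

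\emph{Step 3.} We show that $u\neq v$ if $\tau$ is small. For large even $k$, consider the bounded function
$$\xi_k=(v_k-x_n)/t-H-Z_k.$$
On $\p\Omega$ it equals $Z-Z_k=o(1)$. Also, $\L_k\xi_k=0$ outside $E$, while $|\L_k\xi_k|=|\L_k(h_k-H)|\leq C\tau$ in $E$. The bounded potential $\Phi\geq0$ with $-\Delta\Phi=\chi_B$ has $D^2\Phi=-I/n$ in $B$, so $\L_k\Phi\leq-\lambda\chi_B$. Comparison with multiples of $\Phi$ gives $|\xi_k|\leq C\tau+o(1)$. Therefore
$$|(u-x_n)/t-w|\leq C\tau\quad\text{in }\overline{B'},$$
with $C$ independent of $\tau$ and $t$.

For odd $k$, we use that $\L_k\big((v_k-x_n)/t-w_k\big)=0$ in $B$. In the limit, the maximum of $|(v-x_n)/t-w'|$ over $\overline{B'}$ is attained on $\p B'$. If $u=v$, these two facts give $\mu\leq2C\tau$, which is false for small $\tau$. Finally, we translate vertically so that $0\in\p\Omega$.
\end{proof}

\begin{thebibliography}{CFMS81}

\bibitem[AKS23]{AKS23} M. Allen, D. Kriventsov, H. Shahgholian, \emph{The inhomogeneous boundary Harnack principle for fully nonlinear and $p$-Laplace equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023); arXiv:2010.11854.

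\bibitem[AS19]{AS19} M. Allen, H. Shahgholian, \emph{A new boundary Harnack principle (equations with right hand side)}, Arch. Ration. Mech. Anal. 234 (2019), 1413--1444.

\bibitem[ACS08]{ACS08} I. Athanasopoulos, L. Caffarelli, S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. 130 (2008), 485--498.

\bibitem[Caf98]{Caf98} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem[CC95]{CC95} L. Caffarelli, X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS Colloquium Publications 43, 1995.

\bibitem[CCKS96]{CCKS96} L. Caffarelli, M. Crandall, M. Kocan, A. \'Swi\k{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. 49 (1996), 365--397.

\bibitem[CFMS81]{CFMS81} L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

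\bibitem[DeS11]{DeS11} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[DS20]{DS20} D. De Silva, O. Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations 269 (2020), 2419--2429.

\bibitem[FGMS88]{FGMS88} E. Fabes, N. Garofalo, S. Mar\'in-Malave, S. Salsa, \emph{Fatou theorems for some nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 227--251.

\bibitem[GT98]{GT98} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 1998.

\bibitem[HL11]{HL11} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, AMS, 2011.

\bibitem[JK82]{JK82} D. Jerison, C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982), 80--147.

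\bibitem[Kem72]{Kem72} J. Kemper, \emph{A boundary Harnack principle for Lipschitz domains and the principle of positive singularities}, Comm. Pure Appl. Math. 25 (1972), 247--255.

\bibitem[KS09]{KS09} S. Koike, A. \'Swi\k{e}ch, \emph{Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients}, J. Math. Soc. Japan 61 (2009), 723--755.

\bibitem[KS12]{KS12} S. Koike, A. \'Swi\k{e}ch, \emph{Local maximum principle for $L^p$-viscosity solutions of fully nonlinear elliptic PDEs with unbounded coefficients}, Commun. Pure Appl. Anal. 11 (2012), 1897--1910.

\bibitem[Nad97]{Nad97} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 537--550.

\bibitem[RT21]{RT21} X. Ros-Oton, C. Torres-Latorre, \emph{New boundary Harnack inequalities with right hand side}, J. Differential Equations 288 (2021), 204--249; arXiv:2010.01064.

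\bibitem[Saf99]{Saf99} M. Safonov, \emph{Nonuniqueness for second-order elliptic equations with measurable coefficients}, SIAM J. Math. Anal. 30 (1999), 879--895.

\bibitem[Tor24]{Tor24} C. Torres-Latorre, \emph{Parabolic boundary Harnack inequalities with right-hand side}, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2307.06487.

\end{thebibliography}

\end{document}
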